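# Geometric resonances and the survival of Fermi acceleration in a dissipative driven stadium-like billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which tables inelastic collisions suppress Fermi acceleration in the four-dimensional mapping of the driven stadium-like billiard. The answer depends on a single geometric number $\nu$. If $\nu$ is not an integer, every orbit is bounded and its decay obeys a two-sided scaling law. If $\nu$ is an integer and the dissipation is weak, some orbits have a velocity that grows linearly in time. We find the largest rate of growth to leading order in the dissipation. As $\nu$ approaches a positive integer, the largest sustained velocity diverges, with exponent $1/2$ from below and $2/3$ from above. All results are proved for the deterministic mapping.

**A particle in a vibrating stadium-like table is believed to stop gaining energy once its collisions become inelastic. We show that, in the standard mapping for this system, the belief is correct except on a discrete set of lengths of the table. At those lengths the particle can glide along one curved wall, cross the table, and land tangentially on the other. Dissipation then removes almost nothing, while the vibration keeps supplying energy. One such length lies within 0.2% of the table on which suppression was observed numerically.**

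## I. Introduction

Fermi acceleration (FA) is the unlimited growth of the energy of a particle that collides with moving walls [1]. Loskutov, Ryabov and Akinshin conjectured that it occurs in a driven billiard whenever the static billiard is chaotic [2], and it was later observed in stadium-like tables [3]. Simulations of the oval [4] and of the ellipse [5] indicated that inelastic collisions destroy it.

Livorati, Caldas and Leonel [6] reached the same conclusion for the stadium-like billiard with normal restitution coefficient $\gamma<1$. They found numerically that a large average velocity decays with exponent $\zeta\approx-1$, after a crossover described by exponents $z_1=-0.99(1)$ and $z_2=-0.968(1)$. Analytical accounts of such scaling laws came later for the oval. They rely on random collision phases or on a diffusion equation [7,8], and suppression remains the accepted picture [9]. Rigorous cooling laws are known for undriven dispersing tables [10]. Pinto [11] recently reported unlimited growth with inelastic contact, but for a spinning rough disk driven by a wall that slides along itself.

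For a point particle, a question remains: *for which stadium-like tables do inelastic collisions bound the energy of every orbit?*

We answer it for the mapping of Ref. [6], with its sinusoidal forcing. Unbounded orbits exist for some $\gamma<1$ if and only if the number $\nu$ of Eq. (1) is an integer. Off these resonances we prove the decay law orbit by orbit. On them we compute the maximal acceleration, and near them we find two critical exponents.

The construction borrows three ideas. Whispering gallery orbits of the static stadium split into branches labelled by the number of bounces on an arc [12]. Gelfreich and Turaev [13] accelerate a particle in an elastic billiard by selecting its itinerary according to the phase of the forcing. Our rule for selecting branches is a sliding-mode feedback [14].

Section II gives the mapping and two elementary lemmas. Section III states the results and proves them, first for the decay and then for long times. Section IV contains our conclusions.

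## II. The model and the mapping

The table is a rectangle of length $l$ and width $a$, closed by two circular caps of height $b$, with $0<b\le a/2$. Each arc has radius $R=(a^2+4b^2)/(8b)$ and half-angle $\Phi=\arcsin(a/2R)$. Define

$$\nu=\frac{l\cot\Phi}{a}=\frac{l\,(a^2-4b^2)}{4a^2b}.\tag{1}$$

The Bunimovich stadium, $a=2b$, has $\nu=0$. The straight sides are elastic. We unfold them [15], so that each cap becomes a vertical chain of arcs of period $a$. Orbits that hit an end of an arc are discarded.

As in Ref. [6], the arcs stay in place but exchange momentum as if their velocity were $B\cos t$, with $B>0$. This is the static wall approximation [16]. A collision at time $t$ preserves the tangential speed $p$ and changes the normal speed by

$$u\mapsto|\gamma u+(1+\gamma)B\cos t|,\qquad 0<\gamma<1.\tag{2}$$

The absolute value expresses that the mapping always sends the particle back into the table. Put

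$$\varepsilon=\frac{1-\gamma}{1+\gamma},\qquad U=\frac B\varepsilon .$$

The map (2) contracts distances by a factor $\gamma$ or less. Its fixed point is

$$u_*(t)=U\cos t\ \ \text{if }\cos t\ge0,\qquad u_*(t)=B|\cos t|\ \ \text{if }\cos t<0 .$$

The time average of $u_*^2$ is $(U^2+B^2)/4$.

An orbit alternates between *runs* of successive collisions with one arc and *crossings* from one cap to the other. Crossing $N$ starts at time $t^{(N)}$ and has speed $V_N$. It leaves one arc at an angle $\theta_N$ to the tangent and meets the other at an angle $\hat\theta_N$. Its normal speed on arrival is $\xi_N=V_N\sin\hat\theta_N$. A *step* is a crossing together with the run that follows it.

**Runs.** Reflect the table so that the run goes counterclockwise along a right arc, whose polar angles are $(-\Phi,\Phi)$. Let $t_k$, $1\le k\le K$, be the collision times. Let $u_k$ be the outgoing normal speeds, with $u_0=\xi$. The tangential speed $p$ is constant throughout.

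The $k$th flight lies on a chord of the circle with half-angle $\theta_k=\arctan(u_k/p)$. Write its direction as $(-\sin\chi_k,\cos\chi_k)$, so that the chord ends at the polar angles $\chi_k\pm\theta_k$. Let $T_k$ be the time at which uniform motion along this chord passes its midpoint. Then

$$t_{k+1}=t_k+\frac{2Ru_k}{p^2+u_k^2},\qquad \chi_k=\chi_{k-1}+\theta_{k-1}+\theta_k .\tag{3}$$

With $Q(x)=\arctan x-x/(1+x^2)\ge0$, this gives

$$\chi_K-\chi_0=\frac pR(T_K-T_0)+\sum_{k=1}^K\Big[Q\Big(\frac{u_{k-1}}p\Big)+Q\Big(\frac{u_k}p\Big)\Big].\tag{4}$$

Note that $Q=O(x^3)$ and $Q'=O(x^2)$. From Eq. (2) we also have

$$u_k\le U+\gamma^k(\xi-U),\qquad u_{k-1}+u_k\ge B|\cos t_k|,\qquad V_{N+1}^2-V_N^2=u_K^2-\xi_N^2 .\tag{5}$$

**Crossings.** Let a flight leave a right arc at angle $\theta$, with speed $V$, direction $\chi=\Phi+\psi$ and midpoint time $T$. Consider the left arc whose lower end lies a height $ja$ above the upper end of the first arc. Put

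$$h=(j-\nu)\,a\sin\Phi,\qquad D=l\sin\Phi+ja\cos\Phi .$$

The vector joining the two centres has components $D$ along $(-\sin\Phi,\cos\Phi)$ and $2R+h$ along $(\cos\Phi,\sin\Phi)$. Suppose the flight passes between the centres and meets the second circle at angle $\hat\theta$. Projecting this vector on the normal to the flight, and on the flight itself, gives

$$R(\cos\theta+\cos\hat\theta)=D\sin\psi+(2R+h)\cos\psi,\tag{6}$$

$$T_0-T=\frac{D\cos\psi-(2R+h)\sin\psi}{V}.\tag{7}$$

In the mirror image, the new run starts with $\chi_0=-\Phi-\psi$. If $\nu=j$, then $h=0$ and $D=l/\sin\Phi$, and the two arcs have a common tangent at their ends.

Below, $c$ and $C$ denote positive constants whose values may change.

**Lemma 1.** *In each statement the angles named are sufficiently small.*

1. *If Eq. (6) holds and $|\psi|<\min(\theta,\hat\theta)$, the flight is a crossing between the two arcs.*
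2. *A crossing with small $\hat\theta$ has length between $l/\sin\Phi-C\hat\theta$ and $C$.*
3. *If $b<a/2$, every crossing with small $\theta$ and $\hat\theta$ is as in part 1 for some bounded $j$, and*
$$h\le C\theta,\qquad |h|\le C(\theta+\hat\theta^2).\tag{8}$$

*Proof.* The inequality $|\psi|<\theta$ says that the departing chord straddles the end of its arc. This is exactly the condition for the flight to leave the cap. Likewise, $|\psi|<\hat\theta$ says that the arriving chord enters through the opening of the second cap. The unfolded strip between the caps is empty, which proves part 1.

The arriving chord of any crossing straddles an end of its arc. Its direction is therefore within $\hat\theta$ of the tangent there, which proves part 2.

In part 3 we have $|\psi|<\theta$ and $\Phi<\pi/2$, so the flight moves upward with bounded slope. It must straddle the lower end of the arrival arc, and hence $|\psi|<\hat\theta$. Now rewrite Eq. (6) as

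$$h\cos\psi=R(\cos\theta+\cos\hat\theta-2\cos\psi)-D\sin\psi .$$

The bracket is negative and is $O(\theta^2+\hat\theta^2)$. This gives (8). ∎

**Lemma 2.** *Fix $\gamma$ and $B$. Let a run start with large speed $V$ and $\xi\le V^{2/3}$. Then*
$$u_k=u_*(t_k)+O(V^{-2})\quad\text{for }k\ge cV.\tag{9}$$
*If the run lies between two crossings, it has at least $cV$ collisions and lasts $(2R\Phi+o(1))/V$.*

*Proof.* The function $u_*$ is $U$-Lipschitz. By Eqs. (3) and (5), the error $d_k=|u_k-u_*(t_k)|$ satisfies $d_k\le\gamma d_{k-1}+CV^{-2}(1+\gamma^k\xi)$. This gives (9).

A complete run starts and finishes within $o(1)$ of the two ends of the arc. Hence $2\Phi-o(1)\le C(K+\xi)/V$, so $K\ge cV$. Its duration follows from Eq. (4). ∎

## III. Discussion of the dynamics and results

Let $\overline V_N=N^{-1}\sum_{k<N}V_k$ be the running average along an orbit.

**Theorem 1 (suppression).** *Let $\nu\notin\mathbb Z$. There are constants $c,C$, depending only on $a,b,l$, such that for all $\gamma$ and $B$, and along every orbit,*
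$$V_N\le CV_0e^{-c\varepsilon N}+\frac{CB}\varepsilon,\qquad \frac{cV_0}{1+\varepsilon N}-\frac{CB}{\varepsilon}\le\overline V_N\le\frac{CV_0}{1+\varepsilon N}+\frac{CB}\varepsilon .$$
*During any run, finite or not, the speed rises by at most $CB$. In particular, every orbit is bounded.*

**Theorem 2 (acceleration).** *Let $\nu\in\mathbb Z$ and $\ell=l/\sin\Phi+2R\Phi$. Every orbit with infinitely many crossings satisfies*
$$\limsup_{N\to\infty}\frac{V_N}{t^{(N)}}\le\frac{U^2+B^2}{8\ell}.$$
*If*
$$U^2>2\ell^2+72B^2,\tag{10}$$
*there is an orbit with $t^{(N)}\to\infty$ and*
$$\liminf_{N\to\infty}\frac{V_N}{t^{(N)}}\ge\frac{U^2-2\ell^2-72B^2}{8\ell}>0 .$$

Condition (10) holds for all $\gamma$ close to 1. The maximal acceleration is therefore asymptotic to $B^2/[2\ell(1-\gamma)^2]$ as $\gamma\to1$.

Let $V_\infty$ be the supremum of $\limsup V_N$ over all orbits with infinitely many crossings. We write $f\asymp g$ when $f/g$ lies between two positive constants.

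**Theorem 3 (critical exponents).** *Fix $a$, $b<a/2$, $\gamma$, $B$ and an integer $m\ge1$. Suppose that (10) holds at the length for which $\nu=m$. As $l$ approaches this length,*
$$V_\infty\asymp(m-\nu)^{-1/2}\quad\text{for }\nu<m,\qquad V_\infty\asymp(\nu-m)^{-2/3}\quad\text{for }\nu>m .$$

The table of Ref. [6] has $a=0.5$, $b=0.01$ and $l=1$, so $\nu=24.96$ and Theorem 1 applies. Changing only the length, to $l=625/624$, gives $\nu=25$ and $2\ell^2\approx340$. The values $B=0.01$ and $\gamma=0.999$ used there give $U^2\approx400$. Condition (10) holds, and the mapping has FA.

### A. Transient and decay away from resonance

We prove Theorem 1. Since $\nu\ne0$, the number $\kappa=1/\cos\Phi$ is finite. Put $d=2\kappa B$.

By Eq. (2), $u_k=\gamma u_{k-1}+(1+\gamma)g_k$ for some $g_k$ with $|g_k|\le B$. In terms of the impulse $I_k=u_{k-1}+u_k$, this reads

$$u_k^2-u_{k-1}^2=-\varepsilon I_k^2+2g_kI_k .$$

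Let $V$ be the speed after any number of collisions in the run that follows crossing $N$. Each impulse changes the horizontal velocity in the same sense, by at least $I_k\cos\Phi$. Hence $\sum I_k\le\kappa(V_N+V)$. Summing the previous identity and dividing by $V_N+V$ gives

$$-\varepsilon\kappa^2(V_N+V)-d\ \le\ V-V_N\ \le\ d-\frac{\varepsilon\max_kI_k^2}{V_N+V}.\tag{11}$$

So no run raises the speed by more than $d$. The same argument covers a run that precedes the first crossing.

For every $j$ we have $|h|\ge a\sin\Phi\,\operatorname{dist}(\nu,\mathbb Z)$. By (8), there is $\delta\in(0,1]$ such that every crossing has $\sin\hat\theta_N\ge\delta$ or $\sin\theta_N\ge\delta$.

In the first case, the next run contains an impulse of at least $\delta V_N$. If $V_N\ge d$, then $V_{N+1}\le2V_N$, and (11) gives $V_{N+1}\le(1-\varepsilon\delta^2/3)V_N+d$. Otherwise $V_{N+1}\le2d$.

In the second case, the previous run contains such an impulse. If $V_{N-1}\le2V_N$, then (11) gives $(1+\varepsilon\delta^2/3)V_N\le V_{N-1}+d$. Otherwise $V_N<V_{N-1}/2$.

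In all cases,

$$V_{N+1}\le(1-\varepsilon\delta^2/4)\,V_{N-1}+2d .$$

Iterating gives the bound on $V_N$, and averaging gives the upper bound on $\overline V_N$.

The left side of (11) gives $V_{N+1}\ge(1-2\varepsilon\kappa^2)V_N-d$. Thus $V_k\ge V_0/2-CB/\varepsilon$ for $0\le k\le1/(4\varepsilon\kappa^2)$. Keeping only these terms in the average proves the lower bound. ∎

Well above the level $B/\varepsilon$, we conclude that $\overline V_N\asymp V_0/(1+\varepsilon N)$. There is an initial plateau proportional to $V_0$, a crossover at $N\asymp(1-\gamma)^{-1}$ independent of $V_0$, and then a decay as $1/N$. These are the exponents $\alpha=1$ and $\zeta=z_1=z_2=-1$ of Ref. [6].

We count crossings, whereas Ref. [6] counts collisions. This change is necessary for a statement about every orbit, because a grazing run can contain at least $cV$ collisions while barely changing the speed.

### B. Steering of gliding orbits

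By Eqs. (5) and (9), a grazing run changes $V^2$ by about $u_*^2-\xi^2$. It gains energy if the particle arrives more tangentially than it leaves. We now show that the arrival speed $\xi$ can be prescribed, within a narrow band, at every step.

Fix $\gamma\ge1/2$, $B$ and a small $\eta>0$. Take $j=m$ in the definitions of $h$ and $D$, and put $\ell=D+2R\Phi$. At resonance this is the $\ell$ of Theorem 2. All estimates are for $V\to\infty$ and are uniform for $|h|\le V^{-3/2}$.

Describe a departure by $(\tau,V,u,\psi)$, where $u=V\sin\theta$ and $\tau=T-R\psi/V$. A Lipschitz curve of departures, parametrized by $\psi$ in a closed interval, is *admissible* if:

- (a) $|\psi|\le\theta/2$, with $\psi=-\theta/2$ at one end and $\psi=\theta/2$ at the other;
- (b) $|d\tau/d\psi|\le V^{-1/2}$, $|dV/d\psi|\le V^{1/2}$ and $|du/d\psi|\le V^{1/2}$;
- (c) $V|\cos\tau|\ge D/5$ and $B|\cos\tau|/2\le u\le2U$.

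Along such a curve, $\tau$ varies by $O(V^{-3/2})$ and $V$ by $O(V^{-1/2})$. Choose any point on it and define, with the values at that point,

$$H=-\frac{2hV^2}R,\qquad Y=\frac{DB}{4R}V|\cos\tau|,\qquad w=3B|\cos\tau|+\eta .$$

**Lemma 3.** *Let $\Gamma$ be admissible, with $V$ large. Suppose that $\cos t$ has no zero in the interval $\tau+[3D/4,\ \ell+D/4]/V$. Suppose also that*
$$w\le\xi_1<\xi_2\le V^{1/4},\qquad \xi_2-\xi_1\ge\min(w,V^{1/4}|\cos\tau|),\qquad|\xi_i^2-H|\le Y .$$
*Then one step maps a closed subarc of $\Gamma$ continuously onto an admissible curve, with $\xi\in[\xi_1,\xi_2]$. Each of these orbits has*
$$\Delta\tau=\frac\ell V+O(V^{-5/2}),\qquad \Delta(V^2)=u_*(\tau)^2-\xi^2+O(V^{-1}).\tag{12}$$

*Proof.* **The crossing.** Let $X(\psi)$ be the value of $\cos\hat\theta$ required by Eq. (6). Put $Z=V^2(1-X^2)$, so that $\xi^2=Z$ whenever $Z>0$. Expanding, and using (b), we get

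$$Z=-\frac{2V^2}R(D\psi+h)+O(u^2+V^2h^2),\qquad\frac{dZ}{d\psi}=-\Big(\frac{2D}R+o(1)\Big)V^2 .$$

By (a) and (c), the values of $Z$ at the two ends lie on opposite sides of $H$, at distance at least $(2-o(1))Y$ from it. Hence $\xi\in[\xi_1,\xi_2]$ parametrizes a subarc.

On this subarc, $\psi=O(V^{-3/2})$ while $\hat\theta\ge\eta/V$. By Lemma 1, the flights are crossings. Let a dot denote $d/d\xi$; all derivatives exist almost everywhere. From (b), Eq. (7) and $p^2=V^2-\xi^2$,

$$\dot\psi=O(V^{-7/4}),\qquad\dot T_0=O(V^{-9/4}),\qquad\dot p=O(V^{-3/4}).\tag{13}$$

**The number of collisions.** Iterate Eqs. (2) and (3) as if the circle were complete, and put $\psi_k=\chi_k-\Phi$ and $\lambda=2R/p^2$.

While the collision points lie on the arc, Eqs. (4) and (7) place the times $t_k$ in $\tau+[D-o(1),\ \ell+o(1)]/V$. There $\cos t_k$ has constant sign, $V|\cos t_k|\ge D/4-o(1)$, and $|\cos t_k|\asymp|\cos\tau|$. By Eqs. (3) and (5), for these collisions,

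$$k\lambda\le\frac C{V|\cos\tau|}\le C,\qquad\sum u_k\le CV.\tag{14}$$

The quantity $\psi_k+\theta_k/2$ is nondecreasing in $k$. Let $K$ be the last index for which it is nonpositive at $\xi=\xi_1$. As in Lemma 2, $K\ge cV$. Put $\theta_*=u_*(t_K)/V$, evaluated at $\xi_1$. By Eq. (9), both $\theta_K$ and $\theta_{K+1}$ equal $(1+o(1))\theta_*$. Therefore, at $\xi_1$,

$$\psi_K>-\theta_K-\tfrac32\theta_{K+1}=-\big(\tfrac52+o(1)\big)\theta_* .\tag{15}$$

Keep $K$ fixed. Let $[\xi_1,\xi_3]$ be the maximal initial subinterval of $[\xi_1,\xi_2]$ on which $\psi_K\le\theta_K/2$. The bounds (14) hold throughout it for $k\le K$.

**The dependence on $\xi$.** Let $s_k$ be the sign of $\gamma u_{k-1}+(1+\gamma)B\cos t_k$, with $s_k=-1$ at zero. Differentiating Eqs. (2) and (3) gives

$$\dot u_k=s_k\big(\gamma\dot u_{k-1}-(1+\gamma)B\sin t_k\,\dot t_k\big),\qquad\dot t_{k+1}=\dot t_k+\lambda\dot u_k+E_k .$$

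Here $\dot u_0=1$, $\dot t_1=\lambda(\tfrac12+o(1))$, and $|E_k|\le C\lambda^2(V^{1/2}|\dot u_k|+V^{1/4}u_k)$.

With $P_k=\max_{i\le k}|\dot t_i|$, we get $|\dot u_k|\le\gamma^k+CP_k$ and

$$P_{k+1}\le(1+C\lambda)P_k+C\lambda\gamma^k+C\lambda^2V^{1/4}u_k .$$

Gronwall's inequality and (14) give $P_k\le C\lambda$. Consequently,

$$|\dot u_k|\le\gamma^k+C\lambda,\qquad\sum|\dot u_k|\le C,\qquad\sum|E_k|=o(\lambda).$$

To obtain a lower bound as well, define $q_K=0$ and $q_{k-1}=\gamma s_k(1+q_k)$. These numbers are bounded by $\gamma/(1-\gamma)$. Put $y_k=\dot t_{k+1}+\lambda q_k\dot u_k$. In $y_k-y_{k-1}$ the terms containing $\dot u_{k-1}$ cancel, leaving $O(\lambda|\dot t_k|)+E_k$. Thus

$$y_k=(1+O(\lambda))\,y_{k-1}+O(\lambda^2|\dot u_{k-1}|)+E_k .$$

It follows that

$$\dot t_{K+1}=y_K=\frac\lambda2\big(Ae^{O(K\lambda)}+o(1)\big),\qquad A=1+2q_0 .$$

Also $\dot T_K=\dot t_{K+1}+o(\lambda)$. Now differentiate Eq. (4). By (13) and the bounds just proved, every term on its right side other than $p\dot T_K/R$ is $o(1/V)$, and so is $\dot\chi_0$. Hence

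$$\dot\psi_K=\frac{Ae^{O(K\lambda)}+o(1)}V.\tag{16}$$

If $\cos t>0$ during the run, all signs are $+1$ and $A=1/\varepsilon+o(1)$.

If $\cos t<0$, then $s_1=+1$, because $\xi\ge w$ and $\gamma\ge1/2$. Once $s_k=-1$, we have $u_k\le(1+\gamma)B|\cos t_k|$, which forces $s_{k+1}=-1$. Along this final string of minus signs, the backward recursion keeps $q_k$ in $[-1,0]$. The preceding plus signs then give $q_0\ge0$.

In both cases $A\ge1$ and $AB|\cos t_K|\ge u_*(t_K)-o(1)$.

**A full branch.** On $[\xi_1,\xi_3]$ the time $t_K$ varies by $O(V^{-7/4})$, so $\theta_K=(1+o(1))\theta_*$ throughout. By (15), an increase of $\psi_K$ by $(3+o(1))\theta_*$ brings it to $\theta_K/2$. Suppose that this does not happen, so that $\xi_3=\xi_2$.

- If $|\cos\tau|\ge V^{-1/8}$, then $K\lambda=o(1)$ and $\xi_2-\xi_1\ge w$. By (16), $\psi_K$ increases by at least $3\theta_*+(\eta-o(1))/V$.
- If $|\cos\tau|<V^{-1/8}$, then $\xi_2-\xi_1\ge\eta V^{1/8}|\cos\tau|$. By (14) and (16), $\psi_K$ increases by at least $cV^{1/8}\theta_*$.

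Both alternatives are contradictions. So there is a closed subinterval on which $|\psi_K|\le\theta_K/2$, with the two extreme values taken at its ends. On it the run has exactly $K$ collisions, and (a) holds for the new departures.

Since $\dot\psi_K\asymp1/V$, the new curve has $d\tau/d\psi=O(1/V)$, $du/d\psi=O(1/V)$ and $dV/d\psi=O(V^{1/4})$. This proves (b). The new $\tau$ equals $t_K+O(V^{-2})$, so Eq. (9) proves (c) and the second formula in (12).

Finally, Eqs. (4) and (7) give

$$T_K-T=\frac{D-2R\psi+R(2\Phi+\psi+\psi_K)}V+O(V^{-5/2}).$$

The terms in $\psi$ and $\psi_K$ cancel on passing from $T$ to $\tau$. This proves the first formula in (12). ∎

### C. Unlimited growth at resonance

We prove Theorem 2.

**Upper bound.** By Eq. (5), a step can raise the speed only if $\xi_N<U$. For large $V_N$, Lemma 2 shows that such a step raises it by at most $(u_*^2+o(1))/(2V_N)$. By Lemmas 1 and 2, the step lasts at least $(\ell-o(1))/V_N$.

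So, above a large enough speed, the gain in each step is at most the integral of $u_*^2/(2\ell)+o(1)$ over that step. Moreover $t^{(N)}\to\infty$, because $V_N^2\le V_0^2+NU^2$ and crossing $N$ takes time at least $l/V_N$. Averaging $u_*^2$ proves the bound.

**A reference motion.** Condition (10) implies $\gamma>1/2$ and $U>6B$. To apply Lemma 3 forever, we must keep the particle between the caps whenever $\cos t=0$. We do this by making it follow a prescribed schedule.

Let $t_i^*=\pi/2+i\pi$. On $(t_i^*,t_{i+1}^*)$, put $r(t)=r_i|\cos t|+3\eta$ and solve

$$S'=W,\qquad W'=\frac{u_*^2-r^2}{2\ell}.$$

Here $S$ is the scheduled distance travelled and $W$ is the scheduled speed. When $r_i^2$ ranges over an interval of length $\ell^2$, the value $S(t_{i+1}^*)$ changes by at least

$$\frac\ell2\int_0^\pi(\pi-s)\sin^2s\,ds=\frac{\pi^2\ell}8>\ell .$$

Start with $r_{-1}=6B$, $S(0)=0$, and a large $W(0)$ adjusted so that $S(t_0^*)\equiv D/2\pmod\ell$. We can then choose successively $r_i^2\in[36B^2,36B^2+\ell^2]$ such that

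$$S(t_i^*)\equiv D/2\pmod\ell\qquad\text{for all }i\ge0.\tag{17}$$

Over each period, the mean of $W'$ is at least $(U^2-71B^2-2\ell^2)/(8\ell)-O(\eta)$. Fix $\eta$ so small that this exceeds the rate claimed in Theorem 2, and that $50\eta^2\le D^2B/(80R)$.

**Following the reference.** Define the errors

$$e_N=N\ell-S(\tau_N),\qquad\sigma_N=V_N-W(\tau_N)+e_N,$$

and put $\mu=\min\{\eta^2/(4\ell),\,D/16\}$. We construct admissible curves $\Gamma_N$ on which

$$|\sigma_N|\le\mu,\qquad|e_N|\le2\mu .\tag{18}$$

For $\Gamma_0$, take $\tau=0$, $V=W(0)$ and $u=U$, with $|\psi|\le\theta/2$.

Suppose (18) holds on $\Gamma_N$. Then $|V_N-W(\tau_N)|\le3\mu$. On the time interval required in Lemma 3,

$$S(t)-N\ell\in\big[\,5D/8-o(1),\ \ell+3D/8+o(1)\,\big].$$

By (17), that interval contains no zero of $\cos t$. For any step supplied by Lemma 3, Eq. (12) gives

$$\Delta e=(\sigma-e+o(1))\,\Delta\tau,\qquad\Delta\sigma=\Big(\frac{r^2-\xi^2}{2\ell}+\sigma-e+o(1)\Big)\Delta\tau .\tag{19}$$

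The first equation preserves $|e|\le2\mu$. To control $\sigma$, look at its sign at the chosen point of $\Gamma_N$ and take

$$[\xi_1,\xi_2]=\begin{cases}[r+\eta,\ r+\eta+w]&\text{if }\sigma>0,\\[2pt] [r-\eta-w,\ r-\eta]&\text{if }\sigma\le0 .\end{cases}\tag{20}$$

Since $r_i\ge6B$, we have $\xi_1\ge w$. By (c), $Y\ge D^2B/(20R)$, and therefore $\xi_2^2\le C|\cos\tau|+50\eta^2\le Y/2$. Thus Lemma 3 allows the choice (20) whenever $|H|\le Y/2$. At resonance $H=0$, so it is always allowed.

With this choice, $|r^2-\xi^2|/(2\ell)\ge6\mu$, while $|\sigma-e|\le3\mu$. The value of $\sigma$ varies by only $o(1)$ along $\Gamma_N$. Hence $M_N=\max_{\Gamma_N}|\sigma|$ satisfies

$$M_{N+1}\le\max\{M_N-\mu\ell/V_N,\ \mu/2\}.\tag{21}$$

This closes the induction.

The preimages of the curves $\Gamma_N$ form a nested sequence of nonempty compact subsets of $\Gamma_0$. Any common point has an infinite orbit with $|V_N-W(\tau_N)|\le3\mu$. Its speed therefore grows at the rate of $W$. ∎

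### D. Critical exponents near resonance

We prove Theorem 3. Recall that $h=(m-\nu)a\sin\Phi$.

**Lower bounds.** Condition (17) can also be met with $r_i^2\in[U^2,U^2+\ell^2]$, and then $W$ decreases over a period. Use this range in the periods that begin with $W>W_0$, and the previous range in the others. This keeps $W$ within $O(1)$ of any prescribed large level $W_0$.

For $h>0$, take $W_0=c_0h^{-1/2}$ with $c_0$ small. Then $|H|\le Y/2$ at every step, and the construction of Sec. III C applies unchanged.

For $h<0$, take $W_0=c_0|h|^{-2/3}$ with $c_0$ small. Then $|h|\le V^{-3/2}$ and $H\asymp c_0^{3/2}V^{1/2}$. Use (20) when $H\le Y/2$. Otherwise call the step *forced*, and take

$$\xi_1=\sqrt H,\qquad\xi_2=\xi_1+\min(w,V^{1/4}|\cos\tau|).$$

Lemma 3 allows this choice. Indeed $w^2\le Y/2<H$, $\xi_2\le V^{1/4}$, and $\xi_2^2-H\le2V^{1/2}|\cos\tau|\le Y$.

Forced steps occur only within a time $CH/V$ of a zero of $\cos t$. In them $\xi^2\le3H$. By (19), the forced steps near one zero change $\sigma$ by a total of at most $CH^2/V\le Cc_0^3$. This is less than $\mu/2$ for small $c_0$. Before the next zero, (21) brings $M_N$ back to at most $\mu/2$. Hence (18) again holds forever.

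In both cases $V_\infty\ge W_0-O(1)$.

**Upper bounds.** Equation (5) gives $u_K\le\max(U,\xi)$, and also $u_K\le(1+\gamma)\xi/2$ when $\xi\ge2U$. In either regime $u_K^2-\xi^2\le3U^2-(1-\gamma)\xi^2/2$. Therefore

$$V_{N+1}-V_N\le\frac{3U^2}{2V_N}-L_N,\qquad L_N=\frac{1-\gamma}4V_N\sin^2\hat\theta_N .\tag{22}$$

Each step lasts at least $l/V_N$. At large speeds, the positive terms in (22) thus add up to at most $G=12U^2/l+1$ over any sequence of steps lasting at most $2\pi+1$, together with one further step.

Put $V_c=\Lambda h^{-1/2}$ if $h>0$, and $V_c=\Lambda|h|^{-2/3}$ if $h<0$, where $\Lambda$ is a large constant. We claim that an orbit with infinitely many crossings, starting at a speed $V\ge V_c$, falls below $V-G$ before it exceeds $V+G$.

A step with $L_N\le2G$ has $\xi_N\le C\sqrt{V_N}$. By Lemmas 1 and 2, its duration is $\asymp1/V_N$. Follow the orbit until either a step has $L_N>2G$ or a time $2\pi$ has passed. Throughout, the speed is at most $V+G$.

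Suppose that it never falls below $V-G$. Then (22) gives $\sum L_N\le2G$, so the full time $2\pi$ passes, with $V_N=V+O(1)$. This time interval contains a zero $t^*$ of $\cos t$ at distance at least $\pi/2$ from both ends. By Eq. (9), the crossings within time 1 of $t^*$ satisfy

$$\theta_N\le\frac{C\,(|t^{(N)}-t^*|+1/V)}V .$$

They also have $\hat\theta_N=O(V^{-1/2})$. So (8) applies to them, necessarily with $j=m$.

If $h>0$, the crossing closest to $t^*$ gives $h\le C/V^2$. This is impossible for large $\Lambda$.

If $h<0$, consider the crossings within time $\rho=\min(1,c_1|h|V)$ of $t^*$, where $c_1$ is a small constant. There are at least $c\rho V$ of them. For each, $C\theta_N\le|h|/2$, so (8) forces $\hat\theta_N^2\ge c|h|$. Hence

$$\sum L_N\ge c\rho V^2|h|\ge c\min(V^2|h|,\ V^3h^2)\ge c\Lambda^2 .$$

For large $\Lambda$ this exceeds $2G$, which is again a contradiction. The claim follows.

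A single step raises the speed by at most $U$. Applying the claim repeatedly therefore gives $V_\infty\le V_c+U+G$. ∎

## IV. Conclusions

In the mapping of the dissipative stadium-like billiard, suppression of FA is decided by the geometry. If $\nu$ is not an integer, every orbit is bounded, and the decay exponents of Ref. [6] hold orbit by orbit when crossings are counted. If $\nu$ is an integer, as for the Bunimovich stadium, FA survives weak dissipation, with a maximal acceleration asymptotic to $B^2/[2\ell(1-\gamma)^2]$.

At fixed dissipation, varying the length thus produces a transition between bounded and unbounded energy. Its two exponents reflect what happens near the zeros of the wall velocity. A table that is slightly too short makes a steep collision unavoidable. A table that is slightly too long only imposes a sequence of small losses.

The results have three limits. First, the fast orbits are specially selected. We do not claim that they have positive measure, so they are compatible with the plateaus seen in ensemble simulations. Second, the theorems concern the static wall mapping, whose energy balance is known to differ from that of a displaced wall [17]. Third, we have not decided whether resonant tables accelerate particles when condition (10) fails.
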